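\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Disorder rounding of a first-order quantum phase transition:
proof of activated criticality at any coupling and any disorder strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove correlation inequalities which show that an interacting quantum
ferromagnet responds to its couplings at least as strongly as the transverse
field Ising chain. We apply them to the random $N$-color quantum Ashkin-Teller
chain, for every $N\ge3$, every intercolor coupling $\epsilon\ge0$, and disorder
of any nonzero strength. At the self-dual point the gap of $L$ sites exceeds a
small energy $e^{-\Gamma}$ with probability at most $2e^{-cL/\Gamma^2}$. Thus
$z=\infty$, and the tunneling exponent is at least $1/2$. Typical end-to-end
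correlations are at most $e^{-c\sqrt L}$, the mean influence of a boundary
decays no faster than $1/L$, and for continuously distributed disorder the
magnetization vanishes. The proof uses neither renormalization nor a small
parameter.
\end{abstract}

\maketitle

Quenched disorder removes the latent heat of classical first-order transitions
in dimensions $d\le2$~\cite{IW,AW}. Goswami, Schwab and Chakravarty~\cite{GSC}
argued heuristically that it likewise turns a first-order quantum transition
into a quantum critical point. For the $N$-color Ashkin-Teller chain, their
strong disorder decimation gave the activated scaling of the random transverse
field Ising model (RTFIM)~\cite{Fisher,FY}, provided the intercolor coupling
$\epsilon$ is below a threshold $\epsilon_c(N)$. Greenblatt, Aizenman and
Lebowitz~\cite{GAL} then proved that the density conjugate to the disorder cannot
jump in a quantum system either. Their theorem does not say what replaces the
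jump. Later rigorous work gives rates of rounding for classical
systems~\cite{DHP} and constraints on nearly gapped random chains~\cite{YW}. The
evidence for an activated critical point comes from decimation, since extended to
large $\epsilon$~\cite{HHV,Barghathi}, and from simulations~\cite{MC}. Decimation
presupposes broadly distributed couplings, and we know of no published proof that
weak disorder takes an interacting chain to that regime.

Two questions therefore remain. (a) Is there an exact principle that makes an
interacting ferromagnet at least as sensitive to disorder as the Ising chain?
(b) Is the rounded transition of the Ashkin-Teller chain an activated critical
point for every $\epsilon$ and for arbitrarily weak disorder? We answer (a) with
three inequalities that hold in any dimension, and use them to answer (b) in the
affirmative. The results are collected in Eqs.~(\ref{gap})--(\ref{z}). They are
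one-sided: the dynamics is shown to be at least as slow as in the RTFIM, up to
constants in the exponent.

For question (a), take finitely many spins with Pauli matrices $X$ and $Z$. A
product of $Z$'s will be called a $Z$ string and written $a$ or $b$. A product of
$X$'s will be called a flip and written $f$. A \emph{ferromagnet} is a Hamiltonian
\begin{equation}
H=-\sum_{e\in E}\lambda_eP_e,\qquad\lambda_e\ge0,
\end{equation}
in which each $P_e$ is a $Z$ string or a flip, and the flips with $\lambda_e>0$
generate all flips. By the Perron-Frobenius theorem the ground state $\Psi$ is
unique, positive in the $Z$ basis, and nonnegative in the $X$ basis. Its
expectations therefore obey
\begin{equation}
|\av{af}|\le\min\{\av a,\av f\}.\label{PF}
\end{equation}
Also $\av f>0$, and $\av a>0$ whenever $a$ is a product of $Z$ strings that occur
in $H$ with positive coefficients. We set $K=H-E_0$, with $E_0$ the ground state
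energy, and $a(t)=e^{tK}ae^{-tK}$. Time ordering is denoted by $\mathcal T$.

Call a set of terms $F\subset E$ \emph{admissible} if, whenever a term in $F$
anticommutes with a term outside $F$, the one in $F$ is the $Z$ string. The basic
example is a region of a transverse field model together with the bonds that
leave it. The operator
$D_F=\sum_{e\in F}\lambda_e\,\partial/\partial\lambda_e$ makes this region run
faster. It raises bonds and transverse fields together, so Griffiths' inequalities
do not determine the sign of its effect. Nevertheless, for every admissible $F$,
\begin{equation}
D_F\av a\ge0,\qquad D_F\av f\le0.\label{I}
\end{equation}
Next, let $a$ and $b$ be odd under some flip that commutes with all terms of $H$,
and let $b$ commute with the terms in $F$. Then
\begin{equation}
D_F\chi_{ab}\ge0,\qquad
\chi_{ab}=\int_{-\infty}^\infty\!dt\,\av{\mathcal Ta(0)b(t)}.\label{II}
\end{equation}
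Finally, let $a$ and $f$ anticommute, let $a$ commute with the terms in $F$, and
let $f$ commute with the terms outside $F$. Then
\begin{equation}
D_F\frac{\av a}{\av f}\ge\frac{\av a}{\av f}.\label{III}
\end{equation}

The proof starts from Ginibre's positivity argument~\cite{Ginibre}, whose quantum
form is known~\cite{BLU}. Let $\C$ be the cone of nonnegative combinations of the
products $af$. These products are orthogonal for
$(T,T')=\mathrm{Tr}\,T^\dagger T'$, so $(T,T')\ge0$ on $\C$. Each of the maps
\begin{equation}
T\mapsto\{a,T\},\quad[a,T],\quad\{T,f\},\quad[T,f]\label{maps}
\end{equation}
sends such a product to zero or to twice another one, and so preserves $\C$. The
same is true of $S_tT=e^{-tK}Te^{-tK}$ for $t\ge0$, since its generator is
$\sum_e\lambda_e\{P_e,\cdot\}$ plus a constant. Hence
$\Pi=|\Psi\rangle\langle\Psi|=\lim_{t\to\infty}S_t1$ lies in $\C$, and
$\av T=(\Pi,T)\ge0$ for all $T\in\C$.

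The new step is to apply this positivity to the energy current into $F$. Put
$V=\sum_{e\in F}\lambda_e(P_e-\av{P_e})$. The current is
\begin{equation}
j=[K,V]=2\sum\lambda_e\lambda_{e'}P_eP_{e'},
\end{equation}
summed over anticommuting pairs with $e\in F$ and $e'\notin F$. Admissibility
gives $j\in\C$. Let $O$ be any operator and let $b$ commute with $V$. First order
perturbation theory and an integration by parts give
\begin{align}
D_F\av{\mathcal TO(0)b(t)}&=\int ds\,\av{\mathcal TO(0)b(t)V(s)}\nonumber\\
&=-\int ds\,s\,\av{\mathcal TO(0)b(t)j(s)}.\label{parts}
\end{align}
There are no boundary terms. The first integrand decays exponentially, it is
continuous at $s=t$, and its jump at $s=0$ is multiplied by zero. For $b=1$,
Eq.~(\ref{parts}) reads
\begin{equation}
D_F\av O=\int_0^\infty dt\,t\,\av{[O,S_tj]}.
\end{equation}
Both parts of Eq.~(\ref{I}) now follow from Eq.~(\ref{maps}).

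To prove Eq.~(\ref{II}), let $g(t,t')=\av{\mathcal Ta(t)b(t')j(0)}$. This decays
exponentially in both times, because $\av a=\av b=\av j=0$. Integrating
Eq.~(\ref{parts}) over the time of $b$ yields
\begin{equation}
D_F\chi_{ab}=\int_0^\infty\!dt\int_0^\infty\!dt'\;t\,\tilde g(t,t'),
\end{equation}
where $\tilde g=g(t,t')+g(t,-t')-g(-t,t')-g(-t,-t')$. Expanding the brackets
shows that
\begin{equation}
\tilde g=\begin{cases}
\av{\{b,S_{t'-t}[a,S_tj]\}},&t<t',\\
\av{[a,S_{t-t'}\{b,S_{t'}j\}]},&t>t'.
\end{cases}
\end{equation}
Both expressions are nonnegative, as required. This folding of the time axis is
the reflection device of Ref.~\cite{MMS}.

For Eq.~(\ref{III}), add one spin with Pauli matrices $X_*,Z_*$, add the term
$-\zeta X_*f$ to $H$, and include that term in $F$. The enlarged set is
admissible, and all its terms commute with $Z_*a$. Since $Z_*$ and $Z_*a$ are odd
under $X_*$, Eq.~(\ref{II}) applies to their susceptibility $\chi$. As
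$\zeta\to0$, the lowest states with $X_*=\pm1$ both tend to $\Psi$ and are split
by $2\zeta\av f+O(\zeta^2)$. All other states remain at a finite distance in
energy. Hence $\zeta\chi\to\av a/\av f$. Multiplying the enlarged set by
$\theta\ge1$ does not decrease $\chi$, and it multiplies $\zeta$ by $\theta$. So
$\av a/\av f$ grows by at least the factor $\theta$, which is Eq.~(\ref{III}).

We shall also need three familiar facts. The first is Griffiths monotonicity:
strengthening a $Z$ term raises every $\av a$ and lowers every $\av f$. It is
Eq.~(\ref{I}) with one term in $F$. The others are
\begin{gather}
\av{ab}\ge\av a\av b,\label{GKS}\\
\av{ab}-\av{ab}'\ge\av a'\av b-\av a\av b',\label{Leb}
\end{gather}
where the primed ferromagnet has the same flip terms and weaker $Z$ terms. They
state that $(\Pi,[a,[b,\Pi]])\ge0$ and $(T,[a,\{b,T\}])\ge0$, with
$T=|\Psi\rangle\langle\Psi'|$. This $T$ is a positive multiple of
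$\lim e^{-tK}e^{-tK'}$. It lies in $\C$ because, for $\lambda\ge\lambda'$,
$\lambda aT+\lambda'Ta$ is a nonnegative combination of $\{a,T\}$ and $[a,T]$.

The bearing of Eq.~(\ref{II}) on the Harris criterion~\cite{Harris} is as
follows. Separate $a$ from $b$ by a cut that only $Z$ terms cross. Each side,
taken together with the cut, is admissible, and $D_E\chi_{ab}=-\chi_{ab}$ by
homogeneity. Adding the two inequalities gives
\begin{equation}
D_{\rm cut}\,\chi_{ab}\ge\chi_{ab}.
\end{equation}
The open Ising chain saturates this bound, since its end-to-end susceptibility is
$\prod J_i/\prod h_i$. In any nearest neighbor transverse field ferromagnet,
raising all bonds by a factor $e^\delta$ thus multiplies the susceptibility at
distance $r$ by at least $e^{\delta r}$. In scaling language this means
$\nu\le1$, whereas a chain is stable against disorder only if $\nu\ge2$. This
remark explains the results below, but their proofs make no scaling assumption.

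Question (b) concerns the Hamiltonian
\begin{gather}
H=-\sum_iJ_i\,\phi(B_i)-\sum_ih_i\,\phi(X_i),\label{AT}\\
\phi(v)=\sum_{\alpha=1}^Nv_\alpha+\epsilon\sum_{\alpha<\beta}v_\alpha v_\beta,
\qquad B_{i,\alpha}=Z_{i,\alpha}Z_{i+1,\alpha},\nonumber
\end{gather}
with sites $i$ and colors $\alpha,\beta$. Its uniform version has a first-order
transition for $N\ge3$ and $\epsilon>0$~\cite{clean}. We take the $h_i$ and the
$e^{-\delta}J_i$ to be independent, with a common law $\rho$ on $(0,\infty)$ that
is not a single point. The self-dual point is $\delta=0$. Disorder averages are
written $\E$, and $\kappa=\phi(1,\dots,1)$.

For a set of colors $A$, let $\sigma_i^A=\prod_{\alpha\in A}Z_{i,\alpha}$. To
\emph{freeze} a site is to set all its $Z$'s to $+1$. This is the limit of a
strong longitudinal field, so it raises the expectation of every $Z$ string. An
end of a chain is \emph{pinned} if it is bonded to a frozen site, and
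\emph{open} otherwise. We study three quantities. The first is the lowest
excitation energy $\Delta_L$ of an open chain of $L$ sites, among states that are
odd under the global flips of color 1 and of color 2, and even under those of the
other colors. It bounds the spectral gap from above. The second is the mean
magnetization $M_\ell^A=\E\av{\sigma_0^A}$ with the sites $\pm\ell$ frozen. The
third is $G_\ell^A=\av{\sigma_{-\ell}^A\sigma_\ell^A}$ in the open chain
$[-\ell,\ell]$.

Our results hold for all $N\ge2$ and $\epsilon\ge0$. In them $A$ is a single
color or, if $N\ge3$, also any pair of colors. The constant $c>0$ depends only on
$\rho$. The thresholds for ``large'' $\Gamma$ and $\ell$ may depend on $N$,
$\epsilon$, $\rho$ and $\delta$, but not on $L$.

(i) \emph{At $\delta=0$, for large $\Gamma$ and all $L$,}
\begin{equation}
\Prob(\Delta_L>e^{-\Gamma})\le2e^{-cL/\Gamma^2}.\label{gap}
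\end{equation}

(ii) \emph{At $\delta=0$, for large $\ell$,}
\begin{equation}
\Prob\big(G_\ell^A\le e^{-c\sqrt\ell}\,\big)\ge2/3.\label{typ}
\end{equation}

(iii) \emph{At $\delta=0$,}
\begin{equation}
M_\ell^{\{1,2\}}\ge\frac1{4(\ell+1)},\qquad
\lim_{\ell\to\infty}M_\ell^A=0,\label{mag}
\end{equation}
\emph{where the second statement assumes that $\rho$ has no atoms.}

(iv) \emph{Away from $\delta=0$, for large $\Gamma$ and all $L$ and $\ell$,}
\begin{align}
\Prob(\Delta_L>e^{-\Gamma})&\le2e^{-\delta L/(32\Gamma)}&&(\delta>0),
\label{plus}\\
\Prob\big(G_\ell^A\le e^{-2|\delta|\ell}\big)&\ge1/2&&(\delta<0).\label{minus}
\end{align}

(v) \emph{If $\ln h_i$ is Gaussian with variance $s^2$, and $\delta<0$, then as
$L\to\infty$}
\begin{equation}
\Prob(\Delta_L\le L^{-z})\to1\quad\text{for every }z<\frac{2s^2}{3|\delta|}.
\label{z}
\end{equation}

Equation~(\ref{gap}) has the form of the corresponding tail in the
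RTFIM~\cite{FY}. It shows that $\ln(1/\Delta_L)$ is at least of order $\sqrt L$.
The bound in Eq.~(\ref{z}) is two thirds of the Ising Griffiths exponent
$s^2/|\delta|$~\cite{IR}. None of these exponents depends on $N$ or $\epsilon$.

The proof of (i) has three ingredients. A conservation law shows that a pinned
end is often felt far away. Equation~(\ref{I}) then trades the pin for a very weak
field, if some bonds are raised. Finally, the required raise is an ordinary
fluctuation of the disorder.

For the first ingredient, take sites $1,\dots,L$, pinned by $J_0$ to a frozen
site $0$ and open at $L$. Define
$\mu_i^A=\prod_{k>i}\prod_{\alpha\in A}X_{k,\alpha}$, so that
$\sigma_0^A=\mu_L^A=1$. The exchange
$B_{i,\alpha}\leftrightarrow X_{L-i,\alpha}$ preserves the commutation relations
of these $2NL$ independent Pauli operators, and is therefore implemented by a
unitary. This duality acts as
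\begin{equation}
J_i\leftrightarrow h_{L-i},\qquad\sigma_i^A\leftrightarrow\mu_{L-i}^A.
\label{dual}
\end{equation}
Write $\sigma_i$ and $\mu_i$ for the operators with $A=\{1,2\}$. They all commute.
Consider
\begin{equation}
Q=\sum_{i=0}^L\sigma_i\mu_i-\sum_{i=1}^L\sigma_i\mu_{i-1}.
\end{equation}
This is a generator of the known $O(N)$ symmetry of the fermionic form of the
model~\cite{clean}, and $[Q,H]=0$ can be checked directly. The polynomial $\phi$
involves colors 1 and 2 only through $v_1v_2$ and $v_1+v_2$. The products
$B_{i,1}B_{i,2}$ and $X_{i,1}X_{i,2}$ commute with each term of $Q$. The only
terms that fail to commute with $B_{i,1}+B_{i,2}$ are the two containing $\mu_i$.
They add up to $\sigma_i\mu_i(1-B_{i,1}B_{i,2})$, whose product with
$B_{i,1}+B_{i,2}$ vanishes in either order. Likewise the two terms containing
$\sigma_i$ add up to $\sigma_i\mu_i(1-X_{i,1}X_{i,2})$, which annihilates
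$X_{i,1}+X_{i,2}$.

Since $Q$ is a sum of $2L+1$ commuting operators with eigenvalues $\pm1$, its
eigenvalues are odd integers. The ground state is unique, so $|\av Q|\ge1$. This
is a constraint of the Lieb-Schultz-Mattis type~\cite{LSM}. Take $L=2\ell$ and
\begin{equation}
O=\sum_{i=\ell}^{2\ell}\sigma_i,\qquad O^*=\sum_{i=0}^\ell\mu_i.\label{O}
\end{equation}
Apply Eq.~(\ref{PF}) to each term of $Q$, keeping the factor $\sigma_i$ when
$i\ge\ell$ and the factor $\mu$ otherwise. This gives $2\av O+2\av{O^*}\ge1$ in
every sample. At $\delta=0$ the two expectations have the same law, by
Eq.~(\ref{dual}). Therefore
\begin{equation}
\Prob(\av O\ge1/4)\ge1/2,\qquad\E\av O\ge1/4.\label{seed}
\end{equation}
Lengthening the chain and freezing the sites $i\pm\ell$ shows that
$\E\av{\sigma_i}\le M_\ell^{\{1,2\}}$ for $i\ge\ell$. The first half of
Eq.~(\ref{mag}) follows.

The second ingredient holds for arbitrary fixed couplings. Let a finite chain be
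pinned at its left and right ends by bonds $J_-$ and $J_+$, either of which may
vanish. In this paragraph and the next, $O$ is any nonnegative combination of $Z$
strings supported in an interval $I$. Choose $u_i\ge0$ for the internal bonds of
the chain that do not lie within $I$. Let $U_-$ and $U_+$ be their sums to the
left and right of $I$. Let $\av\cdot'$ refer to the \emph{open} chain with raised
bonds $e^{u_i}J_i$ and an added field $-\zeta O$, where $\zeta>0$. We claim that
\begin{equation}
\av O'\ge\av O^{\rm pinned}
-\frac\kappa\zeta\big(J_-e^{-U_-}+J_+e^{-U_+}\big).\label{trade}
\end{equation}

Say that a term lies \emph{beyond} bond $i$ if it is strictly on the far side of
that bond, as seen from $I$. For each $i$, multiply all terms beyond bond $i$,
including the pin, by $e^{-u_i}$. Up to the unit of energy, this speeds up the
remaining terms. They form an admissible set, so $\av O$ does not decrease. The
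Hamiltonian is now $\hat H-H_{\rm p}$, where $\hat H$ is an open chain and the
pins obey $\|H_{\rm p}\|\le\kappa(J_-e^{-U_-}+J_+e^{-U_+})$. Let $\av\cdot_1$ and
$\av\cdot_2$ refer to the ground states of $\hat H-H_{\rm p}$ and
$\hat H-\zeta O$. Using each as a trial state for the other Hamiltonian gives
\begin{equation}
\zeta(\av O_1-\av O_2)\le\av{H_{\rm p}}_1-\av{H_{\rm p}}_2\le\|H_{\rm p}\|,
\end{equation}
since $\av{H_{\rm p}}_2\ge0$. Now, in $\hat H-\zeta O$, multiply bond $i$
\emph{and} all terms beyond it by $e^{u_i}$, for each $i$. These sets are also
admissible, because their terms commute with the strings in $O$. Again $\av O$
does not decrease. The two rescalings cancel except on the bonds $i$ themselves,
so we have reached the primed chain. This proves Eq.~(\ref{trade}).

The third ingredient is a change of measure of the kind used by Chayes
\emph{et al.}~\cite{Harris}. There is a constant $C$, depending only on $\rho$,
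with the following property. Given $n$ bonds of law $\rho$ and a \emph{target}
$0<u\le n/C$, we can raise them at random so that $U=\sum_iu_i$ obeys
\begin{equation}
\Prob(U<u)\le C/u,\label{target}
\end{equation}
while the law $\Prob'$ of the raised couplings satisfies, for every event
$\mathcal E$,
\begin{gather}
\Prob(\mathcal E)\ge\Prob'(\mathcal E)^2\,e^{-Cu^2/n},\label{cost1}\\
|\Prob(\mathcal E)-\Prob'(\mathcal E)|\le\big(e^{Cu^2/n}-1\big)^{1/2}.
\label{cost2}
\end{gather}
To see this, pick $J'<J''$ such that $p=\rho((0,J'])$ and $q=\rho([J'',\infty))$
are positive, and put $\gamma=\ln(J''/J')$. Independently, with probability
$\eta=2u/(\gamma pn)$, replace each bond that is at most $J'$ by a sample of
$\rho$ conditioned to be at least $J''$. The number of replacements is binomial
with mean $2u/\gamma$, and each adds at least $\gamma$ to $U$. Chebyshev's
inequality gives Eq.~(\ref{target}). The density $d\Prob'/d\Prob$ has second
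moment $[1+\eta^2p(1+p/q)]^n$, so Eqs.~(\ref{cost1}) and (\ref{cost2}) follow from
the Cauchy-Schwarz inequality.

We can now prove (i). Call a block of $2\ell$ sites \emph{soft} if, as an isolated
open chain in the field $-\zeta O$, it has $\av O\ge1/8$. Here $O$ is again given
by Eq.~(\ref{O}). A chain containing a soft block has
\begin{equation}
\Delta_L\le32(\ell+1)^2\zeta.\label{soft}
\end{equation}
Indeed, by Griffiths monotonicity the ground state $\Phi$ of the whole chain in
this field also has $\av O_\Phi\ge1/8$. By symmetry, $\Phi$ has components only
in the fully even sector and in the sector that defines $\Delta_L$. Let $w$ be its
weight in the latter. Since $O$ exchanges the two sectors,
$\av O_\Phi\le2(\ell+1)\sqrt w$. Taking the zero field ground state as a trial
state gives $w\Delta_L\le\zeta\av O_\Phi$. These inequalities imply
Eq.~(\ref{soft}).

Choose $\ell=\lceil\Gamma^2\rceil+1$ and $\zeta=e^{-2\Gamma}$. Attach an
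independent auxiliary pin $J_0$ to the left end of a block, and raise the bonds
$1,\dots,\ell-1$ with target $3\Gamma$. For large $\Gamma$, by Eqs.~(\ref{seed})
and (\ref{target}), the three conditions
\begin{equation}
\av O^{\rm pinned}\ge\tfrac14,\quad U\ge3\Gamma,\quad
\kappa J_0e^{-\Gamma}\le\tfrac18
\end{equation}
hold together with probability at least $1/4$. When they do, the raised block is
soft, by Eq.~(\ref{trade}). By Eq.~(\ref{cost1}), an unmodified block is soft with
probability at least $p_0=e^{-9C}/16$. The chain contains
$\lfloor L/2\ell\rfloor$ independent blocks, so the probability that none is soft
is at most $2e^{-p_0L/2\ell}$. For large $\Gamma$ we have $2\ell\le3\Gamma^2$, and
the right side of Eq.~(\ref{soft}) is below $e^{-\Gamma}$. This proves
Eq.~(\ref{gap}).

For $\delta>0$ the raise costs nothing. Take $\ell=\lceil3\Gamma/\delta\rceil+1$
and the same $\zeta$. Start from the self-dual couplings $e^{-\delta}J_i$, and use
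$u_i=\delta$ for $1\le i<\ell$. Restoring the other bonds to $J_i$ only increases
$\av O$. Each block is thus soft with probability at least $1/4$. Since
$\ell\le4\Gamma/\delta$ for large $\Gamma$, Eq.~(\ref{plus}) follows.

For (v), shift the Gaussian means of $\ln J_i$ up and of $\ln h_i$ down by
$|\delta|/2$, which makes the block self-dual. Then raise the bonds
$1,\dots,\ell-1$ with $u_i=|\delta|$. For $\zeta=\ell e^{-|\delta|(\ell-1)}$ and
large $\ell$, the modified block is soft with probability at least $1/4$. Under
the modified law, the logarithm of the likelihood ratio has a mean
$S\le3\delta^2\ell/(2s^2)$ and variance $2S$. By Chebyshev's inequality, an
unmodified block is soft with probability at least $\frac18e^{-S-4\sqrt S}$. Take
$\ell=\lceil z'\ln L/|\delta|\rceil$ with $z<z'<2s^2/(3|\delta|)$. The expected
number of soft blocks then diverges with $L$. The blocks are independent, so one
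of them is soft with probability tending to one. Equation~(\ref{soft}) gives
$\Delta_L\le L^{-z'+o(1)}$, which proves Eq.~(\ref{z}).

Typical correlations are governed by Eq.~(\ref{III}). Let $A'=A$ if $A$ is one
color, and $A'=\{1,3\}$ if $A=\{1,2\}$. In both cases $|A'|=|A|$ and $|A\cap A'|$
is odd. For the chain $1,\dots,\ell$, pinned at $0$ and open at $\ell$, define
\begin{equation}
W=\ln\av{\sigma_\ell^A}-\ln\av{\mu_0^{A'}}.
\end{equation}
Duality and a permutation of colors send $W$ to $-W$, so its law is symmetric at
$\delta=0$. The operators $\sigma_\ell^A$ and $\mu_0^{A'}$ anticommute. The first
commutes with all terms except those of $h_\ell$, and the second with all terms
except those of $J_0$. Let $F$ consist of the terms of $J_0,h_1,\dots,J_i$, and
$F'$ of those of $J_i,h_{i+1},\dots,h_\ell$. Then $D_FW\ge1$ by Eq.~(\ref{III}),
$D_{F'}W\ge0$ by Eq.~(\ref{I}), and $D_EW=0$. Consequently
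\begin{equation}
\frac{\partial W}{\partial\ln J_i}=(D_F+D_{F'}-D_E)W\ge1.\label{walk}
\end{equation}
For a single Ising chain, $W$ is the random walk $\sum\ln J_i-\sum\ln h_i$.
Equation~(\ref{walk}) says that interactions can only lengthen its steps.

Freezing the middle site of $[-\ell,\ell]$ bounds $G_\ell^A$ by the product of the
end magnetizations of two independent pinned chains. Hence
\begin{equation}
G_\ell^A\le\min(1,e^W)\min(1,e^{W'}),\label{GW}
\end{equation}
where $W'$ is an independent copy of $W$. At $\delta=0$, raise the $\ell$ bonds
with target $u=c\sqrt\ell$. Equations~(\ref{target}), (\ref{cost2}) and
(\ref{walk}) give
\begin{equation}
\Prob(W\ge u)\ge\tfrac12-C/u-\big(e^{Cc^2}-1\big)^{1/2}\ge0.45
\end{equation}
for small $c$ and large $\ell$. By symmetry the same bound holds for $W\le-u$.
Since $1-0.55^2>2/3$, Eq.~(\ref{GW}) proves Eq.~(\ref{typ}). For $\delta<0$,
Eq.~(\ref{walk}) shows that $W+W'$ is at most a symmetric random variable minus
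$2|\delta|\ell$. This proves Eq.~(\ref{minus}).

It remains to show that the magnetization vanishes at $\delta=0$ when $\rho$ has
no atoms. Let $\av\cdot^+$ and $\av\cdot^{\rm o}$ be the infinite volume limits
with both ends pinned and both ends open. On $Z$ strings and on flips these limits
exist by monotonicity, and $\av a^+\ge\av a^{\rm o}$. We first show that equality
holds almost surely when $a$ is a product of the $B_{i,\alpha}$.

Apply Eq.~(\ref{trade}) to the chain with $\pm\ell$ frozen, with $O=\phi(B_0)$ and
$\zeta$ fixed. Raise the bonds on each side with target $\ell^{1/4}$. As
$\ell\to\infty$, the error in Eq.~(\ref{trade}) tends to zero in probability, and
the change of law vanishes by Eq.~(\ref{cost2}). The added field just replaces
$J_0$ by $J_0+\zeta$. Since $O$ is bounded,
\begin{equation}
\E\av{\phi(B_0)}^{\rm o}_{J_0+\zeta}\ge\E\av{\phi(B_0)}^+.
\end{equation}
With the other couplings fixed, $\av{\phi(B_0)}^{\rm o}$ is monotone in $J_0$ and
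so has at most countably many jumps. As $\rho$ has no atoms, we may let
$\zeta\to0$. By translation invariance it follows that
$\av{B_{i,\alpha}}^+=\av{B_{i,\alpha}}^{\rm o}>0$ almost surely, in agreement with
Ref.~\cite{GAL}. We then follow Lebowitz~\cite{Lebowitz}. By Eq.~(\ref{Leb}), if
the two states agree on $a=B_{i,\alpha}$ and on $ab$, they agree on $b$. By
induction they agree on all products of the $B_{i,\alpha}$.

Let $M=\lim_\ell M_\ell^A=\E\av{\sigma_0^A}^+$, and let $f_n$ flip the colors in
$A'$ on the sites $1,\dots,n$. In domain wall variables, the fully even sector of
an open chain is a chain pinned at both ends, with $B$ and $X$ exchanged and with
$J$ and $h$ exchanged. Using this duality, the equality just proved, and
Eq.~(\ref{GKS}), we obtain
\begin{align}
\E\av{f_n}^+&=\E\av{\sigma_1^{A'}\sigma_{n+1}^{A'}}^{\rm o}
=\E\av{\sigma_1^{A'}\sigma_{n+1}^{A'}}^+\nonumber\\
&\ge\E\big[\av{\sigma_1^{A'}}^+\av{\sigma_{n+1}^{A'}}^+\big]
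\xrightarrow[n\to\infty]{}M^2.\label{both}
\end{align}
The limit holds because each factor is approximated in the mean by a function of
finitely many nearby couplings.

Thus $M>0$ would give one state both an order parameter and a disorder parameter.
Anticommutation excludes this, much as in Refs.~\cite{Levin,YW}. The operator
$\bar\sigma=n^{-1}\sum_{i=1}^n\sigma_i^A$ anticommutes with $f_n$. In every finite
pinned chain, therefore,
\begin{equation}
M\av{f_n}=\tfrac12\av{\{f_n,M-\bar\sigma\}}\le\av{(\bar\sigma-M)^2}^{1/2},
\label{anti}
\end{equation}
and the resulting inequality passes to $\av\cdot^+$. Freezing the sites $i\pm r$
and $k\pm r$ gives $\E\av{\sigma_i^A\sigma_k^A}^+\le(M_r^A)^2$ whenever
$|i-k|\ge2r$. Hence $\limsup_n\E\av{(\bar\sigma-M)^2}^+\le(M_r^A)^2-M^2$ for every
$r$, so this limit is zero. Equations~(\ref{both}) and (\ref{anti}) now give
$M^3\le0$, which completes the proof of Eq.~(\ref{mag}). As a function of
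$\delta$, $M$ is an infimum of continuous nondecreasing functions. It therefore
vanishes for $\delta\le0$ and tends to zero as $\delta\downarrow0$. Disorder
removes the jump of the order parameter as well as that of the bond energy.

The limits of these results should be kept in mind. We have not proved a matching
lower bound on the gap, so we obtain $\psi\ge1/2$ for the tunneling exponent,
where decimation predicts equality. For $\delta>0$ we have proved an exponentially
small splitting, but not $M>0$. Our bounds also do not distinguish the weak and
strong coupling fixed points of Refs.~\cite{HHV,Barghathi}. The slow mode we
construct belongs to the product of two colors. For $\epsilon\le1/(N-1)$ there is
one for each single color as well. In that range $-H$ has nonnegative off-diagonal
entries in the basis that diagonalizes $X$ for color 1 and $Z$ for the others.
This gives $\av{\sigma_i^{\{1\}}}\ge\av{\sigma_i^{\{1,2\}}}$, so Eq.~(\ref{seed})
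and its consequences hold with $\sigma^{\{1\}}$ in place of $\sigma$.

Two other chains are covered at no extra cost. We used only that $\phi$ is
symmetric and multilinear, with nonnegative coefficients and a nonzero linear
part. The choice $\phi=\prod_\alpha(1+v_\alpha)-1$ gives the random quantum Potts
chain with $2^N$ states, whose activated scaling was predicted by Senthil and
Majumdar~\cite{SM}. For $N=2$, the open chain (\ref{AT}) is unitarily equivalent
to an XXZ antiferromagnet of $2L$ spins, with anisotropy $\epsilon$ and bonds
$h_1,J_1,\dots,h_L$~\cite{KNK}. At $\epsilon=1$, Eq.~(\ref{gap}) thus shows that
independent bond disorder of any strength makes the gap of the spin-$1/2$
Heisenberg chain at least as small as the random singlet theory
predicts~\cite{RS}, up to a constant in the exponent.

\end{document}
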